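# The partial transpose of a Wishart matrix via the central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aubrun proved that the spectrum of a partially transposed Wishart matrix follows a shifted semicircle law, and that its extreme eigenvalues converge to the edges of that law. We give a short proof of both statements, covering the real and complex cases together. Partial transposition preserves the covariance of each rank-one term of a Wishart matrix, but lowers its norm from order $d^2$ to order $d$. Lindeberg's proof of the central limit theorem then applies, with the Schwarz lemma bounding the error.

## 1. Introduction

Let $\mathbb F=\mathbb R$ and $\beta=1$, or $\mathbb F=\mathbb C$ and $\beta=2$. Put $n=d^2$ and index the coordinates of $\mathbb F^n$ by pairs $(i,k)\in\{1,\dots,d\}^2$. The *partial transpose* of an $n\times n$ matrix $A$ is defined by
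$$(A^\Gamma)_{ik,\,jl}=A_{il,\,jk}.$$
Let $g_1,\dots,g_p$ be independent standard Gaussian vectors in $\mathbb F^n$, so that $\mathbb E\,g_sg_s^*=\mathrm{Id}$. Set
$$W=\frac1p\sum_{s=1}^p g_sg_s^*,\qquad Y=W^\Gamma .$$

We write $\|A\|$ for the operator norm, $\operatorname{tr}=\frac1n\operatorname{Tr}$ for the normalized trace, and $N_A$ for the empirical eigenvalue distribution. Let $\sigma$ be the semicircle law, with density $\frac1{2\pi}\sqrt{4-x^2}$ on $[-2,2]$. Its image under $x\mapsto1+x/\sqrt\alpha$ is $\mu_{SC(1,1/\alpha)}$.

**Theorem 1** (Aubrun [1]). *Fix $\alpha>0$, let $p=\lfloor\alpha d^2\rfloor$, and let $d\to\infty$.*

*(a) For every interval $I\subset\mathbb R$, we have $N_Y(I)\to\mu_{SC(1,1/\alpha)}(I)$.*

*(b) We have $\lambda_{\max}(Y)\to1+2/\sqrt\alpha$ and $\lambda_{\min}(Y)\to1-2/\sqrt\alpha$.*

*The limits hold in probability. They also hold almost surely, however the matrices are realized on one probability space.*

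Part (a) is the main theorem of [1], and part (b) is its Theorem 2.

### Previous proofs

Aubrun expands traces of powers over triples of multi-indices and identifies the leading terms using non-crossing partitions and Kreweras complements. Part (b) needs a second, harder enumeration, of the terms of all orders.

The simplest proof I know in the literature is that of Fukuda and Śniady [2], for complex matrices; see also Banica and Nechita [3]. It uses Wick's formula to write each moment as a sum over permutations. Biane's description of geodesics in the symmetric group identifies the leading terms, and a second expansion bounds the variance. The edges again need a separate count, of permutations according to two genus functions. Mingo and Popa [4] treat real matrices by further combinatorics. The recent paper of Lancien and McShane [5] also obtains the moments by the permutation method.

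### What is new

The contribution is the proof. We compute no higher moments of $Y$ and use no Wick formula, partitions or permutations. Both parts of Theorem 1 come from one estimate,
$$\bigl|\log\mathbb E\operatorname{tr}e^{tS}-\log\mathbb E\operatorname{tr}e^{tM}\bigr|\le \frac{C|t|^3}{\sqrt p}\qquad(|t|<c\sqrt p),\tag{1}$$
where
$$S=\frac{\sqrt p}{d}\,(Y-\mathrm{Id}),$$
$M$ is a GOE or GUE matrix, and $c,C>0$ are absolute constants. Fixed $t$ gives the semicircle law, and $t$ of order $\log d$ gives the edges. Since the error in (1) does not depend on $d$, we obtain the following more general statement at no extra cost.

**Theorem 2.** *Let $d\to\infty$ and $p=p(d)\to\infty$.*

*(a) Almost surely, $N_S\to\sigma$ weakly.*

*(b) If $p/(\log d)^4\to\infty$, then almost surely $\lambda_{\max}(S)\to2$ and $\lambda_{\min}(S)\to-2$.*

Theorem 1 follows at once: $Y=\mathrm{Id}+(d/\sqrt p)S$ with $d/\sqrt p\to1/\sqrt\alpha$, and the limit law has no atoms.

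Comparison with a Gaussian matrix is an established idea. Chatterjee [6] applied Lindeberg's method to random matrices. Brailovskaya and van Handel [7] proved general universality theorems for independent sums. Chen, Dalzell, Berta, Brandão and Tropp [8] compared such sums with the GUE by Lindeberg's method. Closest to our argument, Tropp [9] applies that method to the trace exponential, using Stahl's theorem (the former BMV conjecture) to bound extreme eigenvalues.

We use none of these results. The two steps I have not found in the literature are the reduction of Aubrun's theorem to such a comparison (Section 3), and the elementary two-sided comparison by the Schwarz lemma (Section 4).

## 2. Standard facts

Let $M$ be the $n\times n$ GOE ($\beta=1$) or GUE ($\beta=2$) matrix. It is the centered Gaussian self-adjoint matrix over $\mathbb F$ with
$$\operatorname{Var}\operatorname{Tr}(BM)=\frac{2}{\beta n}\operatorname{Tr}B^2\tag{2}$$
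for every self-adjoint $B$ over $\mathbb F$. We use Wigner's law and the usual norm bound for $M$ in the following form, where $\delta_n\to0$:
$$\mathbb E\operatorname{tr}e^{tM}\longrightarrow\int e^{tx}\,d\sigma(x)\qquad\text{for each fixed }t\in\mathbb R,\tag{3}$$
$$\mathbb E\,e^{t\|M\|}\le e^{(2+\delta_n)t}\qquad\text{for }0\le t\le\sqrt n/12.\tag{4}$$
These facts are classical. The appendix includes a short proof of both.

We also use three textbook results.

* **Continuity theorem** [10]. If the Laplace transforms of probability measures $\mu_d$ converge to that of $\sigma$ on a neighbourhood of $0$, then $\mu_d\to\sigma$ weakly.
* **Interlacing.** A self-adjoint perturbation of rank $r$ changes the number of eigenvalues in $(-\infty,x]$ by at most $r$.
* **Bounded differences** [11]. If a function $f$ of $m$ independent random elements changes by at most $b$ when any one of them is changed, then $\mathbb P(|f-\mathbb Ef|\ge\varepsilon)\le2e^{-2\varepsilon^2/(mb^2)}$.

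## 3. One summand

The matrix $S$ has the normalization of the central limit theorem:
$$S=\frac{X_1+\dots+X_p}{\sqrt p},$$
where the $X_s$ are independent copies of
$$X=\frac{(gg^*)^\Gamma-\mathrm{Id}}{d}$$
and $g$ is a standard Gaussian vector in $\mathbb F^n$.

**Lemma 3.** *The matrix $X$ is centered and has the same covariance as $M$. Moreover, $\mathbb E\,e^{\|X\|/K}\le2$ for every $K\ge250$ and every $d$.*

*Proof.* The map $\Gamma$ permutes matrix entries, preserves self-adjointness, fixes $\mathrm{Id}$, and is its own inverse. It is therefore an orthogonal involution of the space of self-adjoint matrices with inner product $\operatorname{Tr}(AB)$. Given a self-adjoint $B$ over $\mathbb F$, diagonalize $B^\Gamma$ and call its eigenvalues $b_j$. Then
$$\operatorname{Tr}(BX)=\frac1d\operatorname{Tr}\bigl(B^\Gamma(gg^*-\mathrm{Id})\bigr)=\frac1d\sum_j b_j\bigl(|\zeta_j|^2-1\bigr),$$
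where the $\zeta_j$ are independent standard Gaussians in $\mathbb F$. This has mean $0$ and variance $\frac2{\beta n}\sum_j b_j^2=\frac2{\beta n}\operatorname{Tr}B^2$, as in (2).

For the norm, view $g$ and any $v\in\mathbb F^n$ as $d\times d$ matrices $G$ and $V$. Then
$$\bigl((gg^*)^\Gamma v\bigr)_{ik}=\sum_{j,l}G_{il}\,\overline{G_{jk}}\,V_{jl}=\bigl(GV^{\mathsf T}\overline G\bigr)_{ik}.$$
The Hilbert–Schmidt norm of $GV^{\mathsf T}\overline G$ is at most $\|G\|^2|v|$. Hence
$$\|X\|\le(\|G\|^2+1)/d .$$

The usual net bound for $\|G\|$ finishes the proof. Take a $\frac14$-net $\mathcal N$ of the unit sphere of $\mathbb F^d$ with at most $9^{2d}$ points, so that $\|G\|\le2\max_{x,y\in\mathcal N}|x^*Gy|$. Each $x^*Gy$ is a standard Gaussian $\zeta$, and $\mathbb E\,e^{|\zeta|^2/4}\le\sqrt2$. Thus
$$\mathbb E\,e^{\|G\|^2/16}\le\sqrt2\cdot9^{4d}\le e^{10d}.$$
By Jensen's inequality, $\mathbb E\,e^{\|X\|/K}\le e^{1/K}(e^{10d})^{16/(Kd)}=e^{161/K}\le2$. ∎

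The norm bound is where partial transposition matters. Without $\Gamma$ the covariance would be the same, but $\|X\|$ would be of order $d$.

## 4. Replacing the summands by Gaussians

**Lemma 4.** *Let $X$ and $M$ be centered random self-adjoint $n\times n$ matrices with the same covariance, with $M$ Gaussian. Suppose that $\mathbb E\,e^{\|X\|/K}\le2$ and $\mathbb E\,e^{\|M\|/K}\le2$. Let $S=p^{-1/2}(X_1+\dots+X_p)$, where the $X_s$ are independent copies of $X$. Then, for real $t$ with $|t|<\sqrt p/K$,*
$$\bigl|\log\mathbb E\operatorname{tr}e^{tS}-\log\mathbb E\operatorname{tr}e^{tM}\bigr|\le\frac{4K^3|t|^3}{\sqrt p}.$$

*Proof.* Put $\tau=t/\sqrt p$.

*Step 1: two trace inequalities.* For a self-adjoint $H$ and a unit vector $v$, Jensen's inequality gives $e^{v^*Hv}\le v^*e^Hv$. Summing over any orthonormal basis $(v_j)$ of $\mathbb C^n$ gives Peierls' inequality,
$$\frac1n\sum_je^{v_j^*Hv_j}\le\operatorname{tr}e^H.\tag{5}$$

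Fix a self-adjoint matrix $A$. For any complex matrix $B$, choose an orthonormal basis in which $A+B$ is triangular (Schur's theorem). Then (5) gives
$$|\operatorname{tr}e^{A+B}|=\Bigl|\frac1n\sum_je^{v_j^*Av_j}\,e^{v_j^*Bv_j}\Bigr|\le e^{\|B\|}\operatorname{tr}e^A.\tag{6}$$

Next apply (5) to $H=A+\tau X$, in an eigenbasis of $A$. Since $X$ is centered, $\mathbb E\,e^{\tau v_j^*Xv_j}\ge1$. The same holds for $M$, so
$$\operatorname{tr}e^A\le\min\bigl(\mathbb E\operatorname{tr}e^{A+\tau X},\ \mathbb E\operatorname{tr}e^{A+\tau M}\bigr).\tag{7}$$

*Step 2: one replacement.* On the complex disc $|z|<1/K$, define
$$F(z)=\mathbb E\operatorname{tr}e^{A+zX}-\mathbb E\operatorname{tr}e^{A+zM}.$$
By (6), the two integrands are dominated by $e^{\|X\|/K}\operatorname{tr}e^A$ and $e^{\|M\|/K}\operatorname{tr}e^A$. So $F$ is holomorphic, may be differentiated under the expectation, and satisfies $|F|\le4\operatorname{tr}e^A$.

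The $k$-th derivative of $\operatorname{tr}e^{A+zX}$ at $z=0$ is a homogeneous polynomial of degree $k$ in the entries of $X$. Since $X$ and $M$ have the same mean and covariance,
$$F(0)=F'(0)=F''(0)=0.$$
The Schwarz lemma, that is, the maximum principle for $F(z)/z^3$, now gives
$$|F(\tau)|\le\eta\operatorname{tr}e^A,\qquad \eta=4K^3|\tau|^3.$$
Together with (7), this yields
$$(1+\eta)^{-1}\,\mathbb E\operatorname{tr}e^{A+\tau M}\le\mathbb E\operatorname{tr}e^{A+\tau X}\le(1+\eta)\,\mathbb E\operatorname{tr}e^{A+\tau M}.\tag{8}$$

*Step 3: $p$ replacements.* Take independent copies $M_1,\dots,M_p$ of $M$, independent of the $X_s$, and put
$$a_s=\mathbb E\operatorname{tr}\exp\bigl(\tau(X_1+\dots+X_s+M_{s+1}+\dots+M_p)\bigr).$$
These numbers lie in $(0,2^p]$. Conditioning on all summands but the $s$-th and applying (8) gives $|\log a_s-\log a_{s-1}|\le\eta$. Hence $|\log a_p-\log a_0|\le p\eta=4K^3|t|^3/\sqrt p$.

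Finally, $a_p=\mathbb E\operatorname{tr}e^{tS}$, and $a_0=\mathbb E\operatorname{tr}e^{tM}$ because $p^{-1/2}(M_1+\dots+M_p)$ has the law of $M$. ∎

By Lemma 3, and by (4) with $t=1/K$, our matrices $X$ and $M$ satisfy the hypotheses of Lemma 4 for a large enough absolute constant $K$. This proves (1).

## 5. Proof of Theorem 2

**(a) The semicircle law.** By (1) and (3), $\mathbb E\operatorname{tr}e^{tS}\to\int e^{tx}d\sigma(x)$ for every real $t$. The continuity theorem gives $\mathbb EN_S\to\sigma$ weakly.

To remove the expectation we use a standard rank argument, as in Guntuboyina and Leeb [12]. Split the Gaussian variables into $d$ independent groups
$$R_i=\bigl(g_s(i,k)\bigr)_{k\le d,\ s\le p},\qquad i=1,\dots,d.$$
The entry $S_{ik,\,jl}$ depends only on $R_i$ and $R_j$. Changing one group therefore affects only $d$ rows and $d$ columns of $S$, which is a perturbation of rank at most $2d$. By interlacing, $f_x=N_S((-\infty,x])$ changes by at most $2d/n=2/d$. The bounded differences inequality gives
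$$\mathbb P\bigl(|f_x-\mathbb Ef_x|\ge\varepsilon\bigr)\le2e^{-\varepsilon^2d/2}.$$
By the Borel–Cantelli lemma, almost surely $f_x\to\sigma((-\infty,x])$ for every rational $x$. This proves (a).

**(b) The edges.** Fix $\varepsilon>0$ and take $t=4\varepsilon^{-1}\log d$. By assumption $t^2/\sqrt p\to0$, and for large $d$ both (1) and (4) apply. Since $e^{t\|S\|}\le n\,(\operatorname{tr}e^{tS}+\operatorname{tr}e^{-tS})$, Markov's inequality gives
$$\mathbb P(\|S\|\ge2+\varepsilon)\le2d^2\exp\Bigl(-(2+\varepsilon)t+(2+\delta_n)t+\frac{Ct^3}{\sqrt p}\Bigr)=d^{-2+o(1)}.$$
This is summable in $d$, so $\limsup\|S\|\le2$ almost surely.

Conversely, $\sigma$ gives positive mass to every neighbourhood of $2$ and of $-2$. By (a), almost surely each such neighbourhood contains an eigenvalue of $S$ for all large $d$. This proves (b), and with it Theorem 1. ∎

## 6. Remarks

**The PPT threshold.** The random induced state $W/\operatorname{Tr}W$ has a positive partial transpose exactly when $\lambda_{\min}(Y)\ge0$. By Theorem 1(b), the probability of this tends to $1$ if $\alpha>4$ and to $0$ if $\alpha<4$. Aubrun [1, Section 8] deduces exponential rates from Theorem 1(b) by a separate concentration argument, which we do not revisit.

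**Unequal factors.** The proof also works on $\mathbb F^{d_1}\otimes\mathbb F^{d_2}$ when $d_1/d_2$ stays bounded away from $0$ and $\infty$. Put $n=d_1d_2$ and normalize by $\sqrt n$ in place of $d$. The matrix $G$ is then $d_1\times d_2$, and $K$ depends only on the bounds for the ratio. Section 5 uses $d_1$ groups, each changing $f_x$ by at most $2/d_1$. The results of [2] also allow unbounded ratios, which we do not treat.

## Appendix. Proof of the Gaussian facts (3) and (4)

We follow Trotter's tridiagonal argument [13]; see also [14].

Conjugate $M$ by an orthogonal or unitary matrix that fixes $e_1$ and rotates the part of the first column below the diagonal onto a positive multiple of $e_2$. By invariance, the lower right $(n-1)\times(n-1)$ corner keeps its law and stays independent of the first column. Iterating, we find that $M$ has the same eigenvalues as a real symmetric tridiagonal matrix $T$ with
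$$T_{jj}\sim N\bigl(0,\tfrac2{\beta n}\bigr),\qquad T_{j,j+1}\sim\chi_{\beta(n-j)}/\sqrt{\beta n}.$$
Let $J$ be the symmetric tridiagonal matrix with zero diagonal and $J_{j,j+1}=\sqrt{1-j/n}$. Then $\|J\|\le2$, and
$$D:=\|T-J\|\le3\max_{i,j}|T_{ij}-J_{ij}|.$$

We have $|\chi_m-\sqrt m|\le|\chi_m^2-m|/\sqrt m$. Also, for $|\lambda|\le\frac14$,
$$\mathbb E\,e^{\lambda(\chi_m^2-m)}=e^{-\lambda m}(1-2\lambda)^{-m/2}\le e^{2m\lambda^2}.$$
Taking $\lambda=\pm1/(4\sqrt m)$ shows that $\mathbb E\,e^{\sqrt n|T_{ij}-J_{ij}|/4}\le3$ for the off-diagonal entries. The Gaussian diagonal entries satisfy the same bound. Summing over the $2n-1$ entries gives $\mathbb E\,e^{\sqrt nD/12}\le6n$. By Jensen's inequality,
$$\mathbb E\,e^{tD}\le e^{\delta_nt}\quad\text{for }0\le t\le\sqrt n/12,\qquad\delta_n=\frac{12\log(6n)}{\sqrt n}.$$
Since $\|M\|\le2+D$, this proves (4).

The ordered eigenvalues of $M$ and $J$ differ by at most $D$, so
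$$e^{-|t|D}\le\frac{\operatorname{tr}e^{tM}}{\operatorname{tr}e^{tJ}}\le e^{|t|D}.$$
For fixed $t$ we have $\mathbb E\,e^{|t|D}\to1$ and $\mathbb E\,e^{-|t|D}\ge1/\mathbb E\,e^{|t|D}$. It therefore suffices to prove (3) for the deterministic matrix $J$.

Odd powers of $J$ have trace zero. A closed walk of length $2k$ on $\mathbb Z$ has $k$ steps in each direction, so $(J^{2k})_{jj}=\binom{2k}k(1-j/n)^k+o(1)$ uniformly for $k<j\le n-k$. Hence
$$\operatorname{tr}J^{2k}\to\binom{2k}k\int_0^1u^k\,du=\frac1{k+1}\binom{2k}{k}=\int x^{2k}\,d\sigma(x).$$
Since $\|J\|\le2$, we may sum the exponential series, which gives (3). ∎
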